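# Flux Fractionalization and Central Charge of String Excitations of Square Ice from Correlation Inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

**We derive the properties of flux strings in square ice, the spin-1/2 U(1) quantum link model in two dimensions, from its Hamiltonian. For every Rokhsar–Kivelson coupling $\lambda\le0$, we prove that the two half-flux strands of a unit string do not bind. The energy needed to add a closed unit string is exactly twice that of a strand at every length, so its Lüscher term is doubled. Deep in the Néel phase we determine this energy with a rigorous error bound, and show that the limiting entanglement entropy has central charge $c=2$. For $\lambda\le0$, our results exclude the single bound $c=1$ string suggested by tensor network simulations.**

## 1 Introduction

Since the work of Lüscher, Symanzik and Weisz [1], the flux tubes of confining gauge theories have been described as vibrating strings. If the worldsheet theory is conformal, with central charge $c$ and velocity $v$, a closed string of length $\ell$ has energy [1,2]

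$$M(\ell)=\sigma\ell-\frac{\pi c v}{6\ell}+o(1/\ell).\tag{1}$$

In two spatial dimensions there is one transverse direction, and one usually expects $c=1$. Hamiltonian simulations and proposals for quantum hardware have recently renewed the interest in this prediction [3–5].

In this work we examine it in square ice. According to numerical studies, the model has a Néel phase for $\lambda<\lambda_c\approx-0.36$ and a resonating valence bond solid (RVBS) for $\lambda_c<\lambda<1$ [6–8]. Tschirsich, Montangero and Dalmonte [8] fitted the entanglement entropy of short unit-flux strings in the RVBS phase and found $c=1$ within about 10%. They asked for a microscopic derivation, possibly reaching the vicinity of $\lambda_c$. Monte Carlo simulations and effective field theory indicate that the string separates into strands of flux $1/2$ [7,9]. Exact solutions, in terms of XXZ chains, exist for a string on the fully polarized background [10–12], but this is not the vacuum for $\lambda<1$.

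We pursue two goals. The first is to decide, without any expansion, whether a unit string is one object or two. The second is to derive its worldsheet theory on top of the true vacuum.

For the first, we show that the energy is convex in the flux, in steps of one half, for all $\lambda\le0$. This range contains the Néel phase, the transition, and the RVBS phase up to the pure link model at $\lambda=0$. The Lüscher term of a unit string is then exactly twice that of a strand. The argument is a quantum relative of the correlation inequalities used for classical wetting [13] and for random height functions [14,15].

For the second, we turn to large $|\lambda|$. There each strand becomes an XX chain, through the corner-flip mapping known from off-axis strings [16] and quantum Ising interfaces [17]. We bound the effect of all bulk fluctuations on the energy, and find $c=2$ for the unit string from both energy and entanglement. We also compute the leading corrections to the tension, velocity and Luttinger parameter. This last step relies on perturbation theory and bosonization.

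Sec. 2 introduces the model and our tools. Sec. 3 contains the results valid for all $\lambda\le0$, and Sec. 4 those for the Néel phase. Sec. 5 summarizes them and states what remains open.

## 2 Model Hamiltonian and Methods

### 2.1 Square Ice in the Height Representation

Square ice has a spin $1/2$ on each link of a square lattice, with two arrows entering and two leaving each vertex. Its Hamiltonian is $\sum_p(-f_p+\lambda f_p^2)$, where $f_p$ reverses the arrows around the plaquette $p$ if they circulate, and gives zero otherwise. We write $\kappa=-\lambda\ge0$ and drop a constant:

$$H=\kappa N-\sum_p f_p,\qquad N=\sum_p(1-f_p^2).\tag{2}$$

The operator $N$ counts the plaquettes that cannot be flipped. We call these *defects*.

Ice configurations correspond to integer heights $h_p\equiv x+y \pmod 2$ on the plaquettes $p=(x,y)$, with $|h_p-h_q|=1$ for neighbours $p\sim q$. The spins on horizontal and vertical links are $(h_{x,y+1}-h_{x,y})/2$ and $(h_{x,y}-h_{x+1,y})/2$. A plaquette can be flipped when its four neighbours have equal heights, and the flip changes $h_p$ by $\pm2$. Hence

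$$N(h)=\frac12\sum_p\Big(\max_{q\sim p}h_q-\min_{q\sim p}h_q\Big).\tag{3}$$

We denote by $n^{(j)}$ the Néel configuration whose heights take only the values $j$ and $j+1$. Note that $n^{(j)}\le n^{(j+1)}$ pointwise.

### 2.2 Flux Sectors and String Energies

Heights are periodic in $x$, with even period $\ell\ge4$, and strings wind in this direction. In the transverse direction we use two geometries.

On the *torus*, $h_{x,y+L}=h_{x,y}+k$, with $L\ge3$, $k\equiv L\pmod2$ and $|k|\le L$. Heights are defined up to a global even shift. The electric flux is $k/2$, and we call the ground state energy $E^{\rm T}(L,k)$.

On the *strip*, we freeze $h=n^{(a)}$ for $y\le0$ and $h=n^{(b)}$ for $y\ge L$. Only plaquettes with $0<y<L$ are flipped, while $N$ counts all defects. A unit translation in $x$ combined with $h\to h+1$ maps $n^{(j)}$ to $n^{(j+1)}$. The spectrum thus depends only on $k=b-a$, which is again twice the flux. Configurations exist for $|k|\le L$. We call the ground state energy $E_k$, and the symmetry $h\to-h$ gives $E_{-k}=E_k$.

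We define the energy of a string of flux $Q=\frac12,1,\frac32,\dots$ as the cost of adding it to a wide strip:

$$M_Q(\ell)=\lim_{k\to\infty}\,\limsup_{L\to\infty}\,\big(E_{k+2Q}-E_k\big).\tag{4}$$

Since $L\to\infty$ is taken first, the flux already present is infinitely dilute. It serves to saturate the frozen edges, which could otherwise screen part of the added flux. The existence of the limit for $Q=\frac12$ is not automatic: if strands were bound in pairs, the increments would alternate with $k$. The results of Secs. 3.2, 4.2 and 4.3 also hold for isolated strings, without the limit in $k$.

### 2.3 Log-Supermodular Path Integral

Let $t(0)=1$, $t(\pm2)=\epsilon\le1$, and $t=0$ otherwise. On ice configurations, the matrix $e^{-\epsilon\kappa N(h)}\prod_p t(h_p-h'_p)$ equals $1-\epsilon H+O(\epsilon^2)$. Therefore $\mathrm{Tr}\,e^{-\beta H}$ is the limit $\epsilon\to0$ of a sum over periodic sequences $h^1,\dots,h^{\beta/\epsilon}$ with weight

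$$W=\prod_\tau\Big[e^{-\epsilon\kappa N(h^\tau)}\prod_{p\sim q}\mathbb 1\big(|h^\tau_p-h^\tau_q|=1\big)\prod_p t\big(h_p^\tau-h_p^{\tau+1}\big)\Big].\tag{5}$$

Each height may now range independently over a finite set of integers of its parity.

A function $F\ge0$ is *log-supermodular* if $F(h)F(h')\le F(h\vee h')F(h\wedge h')$, where $\vee$ and $\wedge$ are the pointwise maximum and minimum. Every local factor of Eq. (5) has this property. The constraint and $t$ have it because they are log-concave functions of a difference of two heights. For the potential, on any set of plaquettes,

$$\max(h\vee h')+\max(h\wedge h')\le\max h+\max h',$$

and the opposite inequality holds for minima. By Eq. (3), each plaquette then contributes a log-supermodular factor, provided that $\kappa\ge0$.

We use two known theorems for nonnegative functions of finitely many binary variables.

- *Ahlswede–Daykin [18].* If $F_1(h)F_2(h')\le F_3(h\vee h')F_4(h\wedge h')$ for all $h,h'$, then $\sum F_1\sum F_2\le\sum F_3\sum F_4$.
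- *Ruozzi [19].* If a weight is a product of log-supermodular factors and has partition function $Z$, then every $n$-fold cover of its factor graph has partition function at most $Z^n$.

Both apply to heights. One encodes $h_p$ by the bits $\mathbb 1(h_p\ge j)$ and sets each factor to zero on bit strings that are not monotone in $j$. This preserves log-supermodularity.

## 3 Results: Convexity, Absence of Binding, and Lüscher Term

Throughout this section, $\lambda\le0$ and $\ell$ are arbitrary.

### 3.1 Convexity in Half Units of Flux

Let $Z(a,b)$ be the partition function of the strip. Take one space-time configuration with boundary data $(0,k+1)$ and another with $(1,k)$. Their maximum has boundary data $(1,k+1)$, and their minimum has $(0,k)$. The Ahlswede–Daykin theorem, followed by $\epsilon\to0$, gives

$$Z(0,k+1)\,Z(1,k)\le Z(1,k+1)\,Z(0,k).\tag{6}$$

Since $Z(a,b)$ depends only on $b-a$, the free energy is convex in $k$ at every temperature. For $\beta\to\infty$ we obtain

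$$E_{k+1}+E_{k-1}\ge2E_k,\qquad 0\le k<L.\tag{7}$$

The increments $\Delta_k=E_{k+1}-E_k$ are thus nondecreasing, and they are nonnegative because $E_{-1}=E_1$. They are also bounded. Indeed, $-\ell L\le E_k\le\kappa\ell(L+1)$ and $\Delta_k\le(E_L-E_k)/(L-k)$, so that $\limsup_L\Delta_k\le(1+\kappa)\ell$. Hence $\limsup_L\Delta_k$ converges as $k\to\infty$. From

$$2Q\,\Delta_k\le E_{k+2Q}-E_k\le2Q\,\Delta_{k+2Q}$$

we conclude that the limit (4) exists for every $Q$, and that

$$M_Q(\ell)=2Q\,M_{1/2}(\ell).\tag{8}$$

This identity has no corrections, either in the coupling or in $1/\ell$.

### 3.2 Absence of Bound States on the Torus

On the torus there are no edges, and we have the finite-size inequality

$$E^{\rm T}(nL,nk)\ge n\,E^{\rm T}(L,k),\qquad n=1,2,\dots\tag{9}$$

To prove it, we keep the global height as a variable and impose $|h_{x,y}-ky/L|\le R$. As $R\to\infty$, the lowest eigenvalue tends to $E^{\rm T}(L,k)$. It cannot lie lower, because the off-diagonal elements of $H$ are nonpositive, so a Bloch phase for the global shift cannot decrease the energy. The limit is approached by multiplying the ground state with a slowly varying function of the global height.

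On the larger torus, define $h^{(i)}_{x,y}=h_{x,y+iL}-ik$ for $0\le y<L$ and $i\in\mathbb Z_n$. Each copy has the same parity and range as on the smaller torus. All factors of Eq. (5) depend only on height differences, so the larger model is an $n$-fold cover of the smaller one. Ruozzi's theorem bounds its partition function by the $n$-th power of the smaller one. The limits $\epsilon\to0$, $\beta\to\infty$ and $R\to\infty$ give Eq. (9).

Now take $n=2$, $k=1$ and $L$ odd, and subtract the extensive vacuum energy from both sides. A unit of flux then costs at least twice as much as a single strand. There is no state below the two-strand threshold.

### 3.3 Doubling of the Lüscher Term

By Eq. (8), the expansion (1) holds for the unit string if and only if it holds for the strand. In that case

$$\sigma_Q=2Q\,\sigma_{1/2},\qquad (cv)_Q=2Q\,(cv)_{1/2}.\tag{10}$$

Since the strands are unbound, the relevant velocity is that of a strand, and Eq. (10) reads $c_1=2c_{1/2}$. A rough strand with one transverse boson gives $c_1=2$, and a smooth strand gives $c_1=0$. The value $c_1=1$ would require $c_{1/2}=\frac12$, which is too small to contain a boson. This applies in particular at $\lambda_c$, and in the window $-0.2<\lambda\le0$ that overlaps with the fits of Ref. [8].

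## 4 Energy and Entanglement of String Excitations in the Néel Phase

We now determine the energy of a strand at large $\kappa$, and then turn to the entanglement of the full string.

### 4.1 Strands as XX Chains

Consider the strip with boundary data $(0,k)$. In each column the height passes from $0$ to $k+1$. For each $j=1,\dots,k$, the column therefore contains a defect of height $j$, and $N\ge k\ell$.

Suppose that columns $x$ and $x+1$ each contain just one defect of height $j$, in rows $y_x$ and $y_{x+1}$. Every other plaquette of column $x$ with the parity of $j$ has all four neighbours on the same side of the level $j$. They lie below this level for $y<y_x$, and above it for $y>y_x$. Column $x+1$ then crosses the level at $y_x\pm1$, so

$$s_x=y_{x+1}-y_x=\pm1.$$

The configurations with $N=k\ell$ thus consist of $k$ directed strands, ordered as $0\le y_x^{(1)}<\dots<y_x^{(k)}\le L$.

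A flip preserves $N=k\ell$ only if it inverts a corner of a strand, which exchanges two opposite steps. For a free strand, these flips give

$$H_{XX}=-\sum_x\big(S_x^+S_{x+1}^-+\mathrm{H.c.}\big),\qquad e_\ell=-\frac{2}{\sin(\pi/\ell)},\tag{11}$$

where $S_x^\pm$ raises or lowers $s_x$. Here $e_\ell$ is the lowest eigenvalue among all $2^\ell$ step configurations [20]. The corresponding state $\chi$ is a half-filled Fermi sea with velocity $v=2$, and it is positive on all closed strands.

### 4.2 String Tension and Lüscher Term at Finite Coupling

Perturbation theory alone does not control a wide system, because the vacuum fluctuates everywhere. In Appendix A we show that there are absolute constants $\kappa_0$ and $C$ such that, for $\kappa\ge\kappa_0$ and all $\ell$ and $k$,

$$E_1-E_0\ge\kappa\ell+e_\ell-\frac{C\ell}{\kappa},\qquad \limsup_{L\to\infty}(E_k-E_0)\le k\Big(\kappa\ell+e_\ell+\frac{C\ell}\kappa\Big).\tag{12}$$

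Convexity gives $\Delta_0\le\Delta_k\le(E_{k'}-E_0)/(k'-k)$ for $k'>k$. Taking $L\to\infty$ and then $k'\to\infty$, we find

$$\limsup_{L\to\infty}\,\big|\Delta_k-\kappa\ell-e_\ell\big|\le\frac{C\ell}{\kappa}\qquad\text{for every }k\ge0.\tag{13}$$

Consequently,

$$M_Q(\ell)=2Q\Big[\Big(\kappa-\frac2\pi\Big)\ell-\frac{\pi}{3\ell}+O\big(\ell^{-3}\big)+O\big(\ell/\kappa\big)\Big].\tag{14}$$

The same formula holds for the energy $E_{2Q}-E_0$ of an isolated string as $L\to\infty$.

Eq. (14) proves that flux costs an energy linear in the length, with tension $2|\lambda|-4/\pi+O(1/|\lambda|)$ per unit of flux. For $1\ll\ell\ll\sqrt\kappa$ it also resolves the Lüscher term. Comparison with Eq. (1) at $v=2$ gives $c=2Q$.

### 4.3 Entanglement Entropy of String Excitations

The entanglement entropy gives $c$ without reference to a velocity. We divide the strip into the columns $0,\dots,n$ and $n,\dots,\ell$. As in Ref. [8], the links on a cut are copied to both sides. Let $S(n)$ be the entropy of the ground state with $k=2Q$, in the limit $\kappa\to\infty$. The vacuum contribution vanishes in this limit. At fixed $\ell$ and $k$, we find

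$$S(n)=2Q\,S_{XX}(n)+S_0+O\big(L^{-1}\log L\big),\tag{15}$$

where $S_{XX}(n)$ is the entropy of $n$ consecutive spins in $\chi$, and $S_0$ does not depend on $n$.

To derive Eq. (15), label each strand by its row $y_0$ and its steps. The limiting state $\psi$ is the unique ground state of the Hamiltonian $H_{\rm free}$ of $k$ independent strands, restricted to ordered configurations. Extend $\psi$ by zero to all other configurations. Write $\psi=g\,X$, where $X$ is the product of the $k$ amplitudes $\chi$. Since $H_{\rm free}X=ke_\ell X$,

$$\langle\psi|H_{\rm free}-ke_\ell|\psi\rangle=\sum_{\{\alpha,\alpha'\}}X_\alpha X_{\alpha'}\,(g_\alpha-g_{\alpha'})^2,\tag{16}$$

where the sum runs over pairs of configurations related by a corner flip.

As a trial function $g$, take a product of cosine envelopes in the variables $y_0^{(j)}$, on well separated intervals of length proportional to $L$. It obeys the ordering constraint and shows that Eq. (16) is $O(L^{-2})$ for the ground state.

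Next, drop from the sum all flips in column $0$. The remaining flips conserve each $y_0^{(j)}$ and connect all step configurations of closed strands. They define a quadratic form with a gap independent of $L$, which vanishes only if $g$ is independent of the steps. Hence

$$\big\|\psi-\phi\big(y_0^{(1)},\dots,y_0^{(k)}\big)\,X\big\|=O(1/L)$$

for some normalized $\phi$.

Each side of the cut is specified by the rows $y_0^{(j)}$ and by its own steps. The entropy of $\phi X$ is therefore $kS_{XX}(n)$ plus the Shannon entropy $S_0$ of $|\phi|^2$. The dimensions involved are polynomial in $L$, so Fannes' continuity bound [21] gives Eq. (15).

With the known asymptotics of the XX chain [22,23], the limit $L\to\infty$ yields, for large $n$ and $\ell-n$,

$$S(n)-S_0\simeq\frac{2Q}{3}\log\Big[\frac\ell\pi\sin\frac{\pi n}{\ell}\Big]+\text{const}.\tag{17}$$

This is the Calabrese–Cardy form for a ring, with $c=2$ for the unit string.

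### 4.4 Worldsheet Parameters

To describe lengths beyond $\sqrt\kappa$, we use standard perturbation theory and bosonization, without rigorous error bounds. Second-order processes add to Eq. (11) the term (see Appendix B)

$$H^{(2)}=\frac1\kappa\sum_x\Big[\frac1{12}-\frac13s_xs_{x+1}-\frac12\big(S_x^+S_{x+2}^-+\mathrm{H.c.}\big)\Big].\tag{18}$$

Up to $O(\kappa^{-2})$, the tension, velocity and Luttinger parameter of a strand are

$$\sigma_{1/2}=\kappa-\frac2\pi+\Big(\frac1{12}-\frac{2}{3\pi^2}\Big)\frac1\kappa,\qquad v=2+\frac{4}{3\pi\kappa},\qquad K=1+\frac{10}{3\pi\kappa}.\tag{19}$$

The chain of steps is invariant under translation by one site. The leading operator that could open a gap is then the umklapp term, of dimension $4K$ [24], which is irrelevant. The strand thus remains a compactified boson at large finite $\kappa$, and Eq. (10) gives $c=2$ for the unit string. Weak binding of the strands, which a finite order of perturbation theory could miss, is excluded by Sec. 3.

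## 5 Conclusion

We have shown that, for all $\lambda\le0$, the half-flux strands of square ice do not bind, and that the Lüscher term of a unit string is exactly twice that of a strand. Deep in the Néel phase we have derived the bosonic string theory from the Hamiltonian. Energy and entanglement both give $c=2$ for a unit of flux.

Three questions remain open. Our inequalities do not cover $0<\lambda<1$, where the weight (5) is no longer log-supermodular. Near $\lambda_c$ and in the RVBS phase, we have proved the doubling but not the roughness of a single strand. Finally, we have treated closed strings, and have not computed the end effects of static charges.

In Ref. [8], both strands were tied to the same two charges, at most nine spacings apart, on cylinders of circumference at most ten. A plausible explanation of the value $c\approx1$ is that their relative motion is still frozen at these scales. This could be tested by comparing the flux-$\frac12$ sector of a cylinder of odd circumference with the flux-$1$ sector of one twice as wide.

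## A Contour Bounds on the String Energy

Here we prove Eq. (12). We use space-time contours as in quantum Pirogov–Sinai theory [25,26], and reconstruct an interface from its irregular parts in the spirit of Dobrushin [27]. Our reference interface is not rigid, so its corner flips are summed exactly. Below, $C$ is an absolute constant that may change from line to line.

### A.1 Contours

Each lattice vertex is surrounded by two diagonal pairs of plaquettes. If the heights in one pair differ, we draw a *segment* joining the centres of the other pair. The heights cannot differ in both pairs, so segments never cross. The defects are exactly the end points of segments. Flipping $p$ toggles the four segments of the diamond through its neighbours, and the flip is allowed exactly when no crossing results.

Let $z_k$ consist of $k$ equally spaced strands with alternating steps, and set $A_k=\langle z_k|e^{-\beta H}|z_k\rangle$. Flips connect all configurations of the strip: a highest plaquette among those with $h_p>h'_p$ is a local maximum of $h$, and can be lowered towards $h'$. By the Perron–Frobenius theorem,

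$$E_k=-\lim_{\beta\to\infty}\beta^{-1}\log A_k.$$

Expanding in the flips, $A_k$ is a sum over histories with weight $\exp(-\kappa\int N\,dt)$, integrated over the flip times. A *contour* is a connected component of the closed set swept out by the segments in space-time. Each flip and each defect belongs to one contour. The weight therefore factorizes over contours, and deleting contours leaves an allowed history.

We need one counting bound. There are at most $4^n$ rooted plane trees with $n$ vertices. Let vertices and edges carry labels from a fixed finite set, including bounded spatial displacements, and give an edge of duration $|t|$ the weight $e^{-\kappa|t|/2}$. For a given position and time of the root, the trees with $n\ge2$ have total weight at most

$$\sum_{n\ge2}a^n(4/\kappa)^{n-1}\le C/\kappa,\tag{20}$$

where $a$ is an absolute constant and $\kappa\ge\kappa_0$.

### A.2 Lower Bound

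In a history contributing to $A_1$, let $\Gamma$ be the contour containing the initial strand. On its own, $\Gamma$ is a history with $k=1$. It is therefore not empty at time $\beta$, and contains the final strand. The other contours form a history contributing to $A_0$. Thus

$$A_1\le\Sigma\,A_0,$$

where $\Sigma$ is the total weight of all possible $\Gamma$. We bound $\Sigma$ by encoding $\Gamma$ as an XX history together with a forest.

*Regular and irregular flips.* Let $m_x(t)\ge1$ be the number of defects of $\Gamma$ in column $x$. The weight of $\Gamma$ is $e^{-\kappa\ell\beta-\kappa D}$, with $D=\int\sum_x(m_x-1)\,dt$. We call a column *simple* if $m_x=1$, and *crowded* otherwise. If columns $x$ and $x+1$ are simple, we define $s_x=\pm1$ as in Sec. 4.1. Otherwise we set $s_x=1$.

A flip in column $x$ is *regular* if columns $x-1,x,x+1$ are simple just before and after it. Such a flip inverts a corner, and acts on the steps as a term of $-H_{XX}$. Any other flip is *irregular*, and changes at most the four steps $s_{x-2},\dots,s_{x+1}$.

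*The forest.* Cut the world line of each defect whenever one of its neighbours flips, and whenever its column switches between simple and crowded. The pieces in crowded columns are called *threads*. Their total duration is at most $2D$, because $m\le2(m-1)$ for $m\ge2$.

Each end of a thread occurs at an irregular flip in the same or an adjacent column. We call the end *near* if the flipped plaquette is a neighbour of the defect, and *far* otherwise. At a far end, the defect continues as the only defect of its column. A flip therefore carries at most eight near ends and three far ends.

Every irregular flip carries at least one end. Indeed, suppose that one of its three columns is crowded just before it. If a neighbour in that column is a defect, a thread ends. If not, that neighbour becomes a defect, and a thread begins. The case of a column crowded after the flip follows by time reversal.

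The irregular flips and the threads thus form a graph without isolated vertices. We choose a spanning forest of the subgraph of threads with two near ends, and extend it to a spanning forest $\mathcal F$ of the whole graph. Each tree has at least two vertices, and

$$e^{-\kappa D}\le\prod_{e\in\mathcal F}e^{-\kappa|e|/2},\tag{21}$$

where $|e|$ is the duration of $e$.

*The encoding.* We record the following data:

1. The history of the steps, and the time, column and type of every flip.
2. The forest $\mathcal F$, with the row difference of the two flips for each edge with two near ends.
3. A label on each irregular flip. For its three columns, before and after the flip, the label states whether the column is simple. If so, it states whether the defect is a neighbour of the flip, and which one. It also lists the thread ends at the flip, and states for each whether the opposite end is far.

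The labels belong to a fixed finite set.

These data determine $\Gamma$. It suffices to recover the rows of the flips. The labels show when each column is simple. The row differences between flips and adjacent defects in simple columns follow from the steps for regular flips, and from the labels for irregular ones. A far end of a thread can be located from the opposite end, as the first time in that direction at which the column becomes simple. Threads with a far end thus also give known row differences. For threads with two near ends, we add the recorded differences along $\mathcal F$.

Finally, every segment either is present from time $0$, or was created by a flip adjacent to both of its end points. Since $\Gamma$ is connected, every flip is joined to the initial strand by a chain of flips and defect world lines. Following this chain fixes its row.

*Summation.* Fix the labelled forest, with $J$ vertices at times $t_1<\dots<t_J$. Let $O_i$ be the matrix with all entries equal to one on the four steps affected by the $i$-th vertex. Its norm is $16$. All weights are nonnegative, so the sum over step histories is at most

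$$\langle z_1|e^{-(\beta-t_J)H_{XX}}O_J\cdots O_1e^{-t_1H_{XX}}|z_1\rangle\le16^Je^{-\beta e_\ell}.$$

We absorb the factor $16$ into the constant $a$ of Eq. (20). The sum over forests is at most the exponential of the sum over single trees. The root of a tree ranges over $\ell$ columns and a time $\beta$, and no row has to be specified. Eqs. (20) and (21) then give

$$\Sigma\le\exp\Big[-\beta\Big(\kappa\ell+e_\ell-\frac{C\ell}\kappa\Big)\Big],$$

independently of $L$. This proves the first inequality of Eq. (12).

### A.3 Upper Bound

Surround the strands of $z_k$ by $k$ disjoint, separated bands of width proportional to $L$. Let $\gamma$ be a history from $z_k$ to $z_k$ in which the strands move by corner flips inside their bands, with $J$ flips in total.

To $\gamma$ we may add any history of $A_0$ whose contours do not meet $\gamma$. Denote the total weight of those histories by $A_0[\gamma]$. Different pairs give different histories of $A_k$, since $\gamma$ is the union of the contours present at time $0$. Hence

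$$A_k\ge e^{-\kappa k\ell\beta}\sum_\gamma A_0[\gamma].$$

Deleting from a vacuum history the contours that meet $\gamma$ shows that $A_0\le A_0[\gamma]\,e^{w(\gamma)}$. Here $w(\gamma)$ is the total weight of single vacuum contours meeting $\gamma$.

Such a contour has, at some time, a defect within distance one of a defect of $\gamma$. These space-time points are covered by at most $5(k\ell+J)$ time intervals at fixed plaquettes, of total length at most $5k\ell\beta$.

A vacuum contour is determined by its flips. They form a connected graph, whose edges are the stretches of defect world line between successive flips of neighbours. If a stretch overlaps one of our intervals $I$, choose a spanning tree containing it. This edge contributes at most $C(|I|/\kappa+1/\kappa^2)$, and by Eq. (20) the rest of the tree contributes a bounded factor. Therefore

$$w(\gamma)\le\frac C\kappa\,(k\ell\beta+k\ell+J).$$

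The term proportional to $J$ multiplies the amplitude of each corner flip by $e^{-C/\kappa}$. Summing over $\gamma$ and taking $\beta\to\infty$ gives

$$E_k-E_0\le\sum_{j=1}^k\Big(\kappa\ell+e^{-C/\kappa}e^{(j)}+\frac{C\ell}\kappa\Big),$$

where $e^{(j)}$ is the lowest corner-flip energy of a strand in band $j$. The trial state of Sec. 4.3 shows that $e^{(j)}\to e_\ell$ as $L\to\infty$. Since $|e_\ell|\le\ell$, the second inequality of Eq. (12) follows.

## B Second-Order Strand Hamiltonian

In the vacuum, a flip creates four defects, so each plaquette contributes $-1/(4\kappa)$. A strand changes this only for the plaquettes $(x,y_x)$ and $(x,y_x\pm1)$. The first of them cannot be flipped.

Where the strand is straight, the other two are flipped at a cost $2\kappa$ each. At a corner, one of them is the flip already included in $H_{XX}$, and the other costs $3\kappa$. Relative to the vacuum, a column contributes

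$$\frac3{4\kappa}-\frac2{2\kappa}=-\frac1{4\kappa}\quad\text{(straight)},\qquad\frac3{4\kappa}-\frac1{3\kappa}=\frac5{12\kappa}\quad\text{(corner)}.$$

These are the diagonal terms of Eq. (18).

The only off-diagonal process displaces two adjacent columns in the same direction, starting with the straight one. Its intermediate state costs $2\kappa$. It exchanges two opposite steps at distance two, with amplitude $-1/(2\kappa)$.

We now evaluate Eq. (18) in a Fermi sea of density $\rho$, with a phase twist $\varphi$ per site. With $G_j=\sin(\pi j\rho)/(\pi j)$, Wick's theorem gives the energy per column

$$\varepsilon=\kappa-2G_1\cos\varphi+\frac1\kappa\Big\{\frac1{12}-\frac{(1-2\rho)^2-4G_1^2}{3}-\big[(1-2\rho)G_2+2G_1^2\big]\cos2\varphi\Big\}.$$

At $\rho=\frac12$ and $\varphi=0$, the Luttinger liquid relations [24] read

$$\frac{\pi v}{K}=\partial_\rho^2\varepsilon=2\pi-\frac{16}{3\kappa},\qquad\frac{vK}{\pi}=\partial_\varphi^2\varepsilon=\frac2\pi+\frac{8}{\pi^2\kappa}.$$

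Together with $\sigma_{1/2}=\varepsilon$, they give Eq. (19).

As a check, we compute the Lüscher term directly. On a finite ring $G_1=1/[\ell\sin(\pi/\ell)]$, so the strand energy is

$$\kappa\ell-2\ell G_1+\frac\ell\kappa\Big(\frac1{12}-\frac23G_1^2\Big)=\sigma_{1/2}\,\ell-\Big(\frac\pi3+\frac2{9\kappa}\Big)\frac1\ell+\dots$$

The last coefficient equals $\pi v/6$ with $v$ from Eq. (19). This confirms $c_{1/2}=1$ at order $1/\kappa$.
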